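\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\widehat{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\HW}{HW}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}

\begin{document}

\title[Constant triangles and wrapped Floer homology]{Constant triangles and the wrapped Floer homology ring in $A_k$-type Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
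We give a short proof of the theorem of Bae and Kwon which determines the wrapped Floer homology ring of the real Lagrangian disks in $A_k$-type Milnor fibers. The proof works directly with the definition of the product. For each product that has to be nonzero, we place three wrapped copies of the Lagrangian through a common point, so that the only holomorphic triangle to be counted is a constant one.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Wrapped Floer homology} \cite{AbSe10} assigns a graded unital ring $\HW_*(L)$ to an exact Lagrangian $L$ with Legendrian boundary in a Liouville domain. If the Reeb flow on the boundary is explicit, the graded group can often be read off from the Reeb chords. The product is less accessible, because it requires a count of holomorphic curves.

A natural test case is the \emph{$A_k$-type Milnor fiber}
$$
V_k=\{z\in\C^{n+1} \;|\; z_0^{k+1}+z_1^2+\cdots+z_n^2=1\}.
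$$
It contains the \emph{real Lagrangians}
$$
L_j=\{z\in V_k \;|\; z_0\in e^{2\pi i j/(k+1)}\,\R_{>0},\ \ z_1,\dots,z_n\in i\R\},\qquad 0\le j\le k,
$$
which are Lefschetz thimbles for the projection to $z_0$. Their wrapped Floer homology ring with $\Z_2$-coefficients is the main result of Bae and Kwon \cite[Section 5.2]{BaKw21}.

\begin{theorem}[Bae--Kwon]\label{thm: main}
Let $n\ge3$ and $k\ge2$, and put $I=(n-2)(k+1)+2$. For every $0\le j\le k$ there is an isomorphism of graded rings
$$
\HW_*(L_j)\cong\Z_2[x,y]/(x^2),\qquad |x|=I-n+1,\quad |y|=I.
$$
\end{theorem}

The graded group was found by Kim, Kwon and Lee \cite{KiKwLe18} with a Morse--Bott spectral sequence. To obtain the product, Bae and Kwon adapt a method of Uebele \cite{Ue19}. They pass to v-shaped wrapped Floer homology, confine its curves to the symplectization by stretching the neck, construct a Seidel operator there, and return by a Viterbo transfer map. A second route uses the plumbing description of $V_k$. The endomorphism algebra of the cocores is a Ginzburg dg algebra \cite{LeUe21, KaLe24}, whose cohomology is then computed by representation theory; see \cite{He16} and \cite[Section 5]{BaJeKi22}. Related rings for Legendrians in prequantization bundles are computed in \cite{BaKaKi26} by comparison with quantum homology.

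In this paper we prove Theorem \ref{thm: main}, including its additive part, without any of these tools. From Floer theory we use only the construction and invariance of $\HW_*(L)$, as recalled in Section \ref{sec: setup}. Every curve that we count has energy zero. The auxiliary results of \cite{BaKw21} on the v-shaped theory and the Seidel operator are neither used nor reproved.

The individual ingredients are known. Constant triangles are used to detect products of compact Lagrangians in \cite[Lemma 4.9]{Sm15} and \cite[Section 5]{AbSm16}. The principle that the part of a product of lowest energy is topological appears in \cite{GoHi09} for closed geodesics and in \cite{GaPo20} for symplectic cohomology. We perturb clean intersections as in \cite{Po99}, compute the grading from a volume form as in \cite{Se00}, and treat continuation maps by the standard energy argument, which also occurs in \cite[Section 5.2]{BaKw21}. What we add is a choice of wrappings which reduces the whole multiplication table to constant triangles.

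\subsection*{Outline of computations}
The boundary of $L=L_0$ is a sphere $S^{n-1}$ which the Reeb flow returns to itself, raising the grading by $I$ at each return. After a small perturbation, the $\nu$-th return contributes two generators: $y_\nu$ in degree $\nu I$ at the minimum of the perturbing function, and $x_\nu$ in degree $\nu I-n+1$ at its maximum. No two generators have equal or adjacent degrees.

Now let $\phi$ be the time-one map of a Hamiltonian which wraps $L$ slightly more than once. The Lagrangians $L$, $\phi^a(L)$ and $\phi^{a+b}(L)$ have a sphere $C$ in common. We perturb them by the flow of one function $F$, for the times $0$, $\eta_1$ and $\eta_1+\eta_2$, keeping the minimum $p$ of $F|_C$ fixed. Then $p$ is a generator of all three Floer complexes. Whether it is of type $y$ or of type $x$ is decided by the signs of $\eta_1$, $\eta_2$ and $\eta_1+\eta_2$. Three choices of signs give
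$$
y_a\cdot y_b=y_{a+b},\qquad x_a\cdot y_b=x_{a+b},\qquad y_a\cdot x_b=x_{a+b}.
$$

\begin{example}
For $n=3$ and $k=2$ the generators have degrees $0,3,5,8,10,\dots$. Take $a=b=1$ and a small $\eta>0$. For $(\eta_1,\eta_2)=(\eta,\eta)$ the point $p$ has degrees $5,5,10$ in the three complexes, and the constant triangle gives $y_1^2=y_2$. For $(-2\eta,\eta)$ its degrees are $3,5,8$, which gives $x_1y_1=x_2$. Finally $x_1^2=0$, as there is no generator of degree $6$.
\end{example}

\subsection*{Organization of the paper}
Section \ref{sec: hw} fixes conventions and counts the curves of energy zero. Section \ref{sec: real} describes the Reeb chords of the real Lagrangians and determines the graded group. The product is computed in Section \ref{sec: ring}.

\section{Wrapped Floer homology}\label{sec: hw}

\subsection{Setup}\label{sec: setup}
This subsection contains only standard material; see \cite{AbSe10, Ri13}, \cite[Section 3]{GaPaSh20} and \cite{Se08}. Let $\W$ be the completion of a Liouville domain $(W,\lambda)$ of dimension $2n$, let $\omega=d\lambda$, and let $r$ be the radial coordinate on the end $[1,\infty)\times\p W$. Lagrangians are exact and are cylinders over Legendrians for large $r$. We set $\omega(X_H,\cdot)=-dH$, write $\phi_H^t$ for the flow of $X_H$, and put $\phi_H=\phi_H^1$.

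\subsubsection{Gradings}
Assume $c_1(W)=0$ and $H^1(W)=0$, so that a complex volume form $\Omega$ exists and is unique up to homotopy. The \emph{phase} $\vartheta\in\R/\Z$ of a Lagrangian subspace is defined by requiring that $\Omega$ take values in $e^{i\pi\vartheta}\R$ on it. A \emph{grading} of a Lagrangian is a continuous lift of its phase to $\R$, and gradings are carried along isotopies \cite{Se00}. A transverse intersection point of an ordered pair $(\Lambda',\Lambda)$ of graded Lagrangians has an integer degree. It is invariant under isotopies that keep the intersection transverse, and it satisfies:
\begin{enumerate}
\item[(G1)] Adding $d\in\Z$ to the grading of $\Lambda'$ adds $d$ to the degree.
\item[(G2)] In a cotangent chart of $\Lambda$, let $\Lambda'$ be the graph of $dQ$, graded by deforming $\Lambda$ through graphs. A nondegenerate critical point of $Q$ of Morse index $m$ has degree $-m$.
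\end{enumerate}
For Hamiltonian chords this is the grading $\mu_{\mathrm{RS}}-n/2$ of \cite{BaKw21}.

\subsubsection{The groups}
Fix a graded Lagrangian $L$. A Hamiltonian $H:[0,1]\times\W\to\R$ is \emph{admissible of slope} $\tau>0$ if $H=\tau r+\mathrm{const}$ for large $r$ and $\phi_H(L)$ is transverse to $L$. In particular $\tau$ is not the period of a Reeb chord of $L$. The complex $\CF_*(\phi_H(L),L)$ is generated over $\Z_2$ by the points of $\phi_H(L)\cap L$, or equivalently by the time-one chords of $H$ with ends on $L$. Up to canonical isomorphism its homology depends only on $\tau$, and we denote it by $\HF_*^\tau$. Monotone homotopies define continuation maps $\HF_*^\tau\to\HF_*^{\tau'}$ for $\tau<\tau'$, and
$$
\HW_*(L)=\varinjlim_\tau\HF_*^\tau .
$$

\subsubsection{The product}
Let $\Phi_1,\Phi_2$ be the time-one maps of admissible Hamiltonians of slopes $\tau_1,\tau_2$, and suppose that
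\begin{equation}\label{eq: triple}
\Lambda_0=L,\qquad \Lambda_1=\Phi_1(L),\qquad \Lambda_2=\Phi_1\Phi_2(L)
\end{equation}
are pairwise transverse. We identify the pair $(\Lambda_2,\Lambda_1)$ with $(\Phi_2(L),L)$ by means of $\Phi_1$. Counting holomorphic triangles with sides on the $\Lambda_i$ defines
\begin{equation}\label{eq: product}
\HF_*(\Lambda_1,\Lambda_0)\otimes\HF_*(\Lambda_2,\Lambda_1)\to\HF_*(\Lambda_2,\Lambda_0),
\quad\text{that is,}\quad
\HF_*^{\tau_1}\otimes\HF_*^{\tau_2}\to\HF_*^{\tau_1+\tau_2}.
\end{equation}
Here the almost complex structure is generic, depends on the point of the domain, and is of contact type for large $r$. The Fredholm index of a triangle is the sum of the degrees of the inputs minus the degree of the output. The map \eqref{eq: product} is the half-pair-of-pants product, after the usual change of variables which moves the Hamiltonian term into the boundary conditions. It is independent of the choices, and in the limit it makes $\HW_*(L)$ an associative unital ring. This ring is invariant under deformations of the Liouville domain together with the Lagrangian.

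\subsection{Curves of energy zero}
Constant curves cannot be perturbed by changing the almost complex structure, so we check their regularity by hand.

\begin{lemma}\label{lem: linear}
Let $S$ be a disk with two or three boundary punctures, with complex structure $j$ and strip-like ends. Let $J_z$, $z\in S$, be compatible complex structures on a symplectic vector space $(E,\omega)$, translation invariant on the ends. Label the sides of $S$ by pairwise transverse Lagrangian subspaces of $E$. Then the Fredholm operator $\xi\mapsto d\xi+J_z\circ d\xi\circ j$, on maps $\xi:S\to E$ with these boundary conditions, is injective. If its index is zero, it is therefore surjective.
\end{lemma}

\begin{proof}
An element $\xi$ of the kernel is smooth and decays exponentially on the ends, together with its derivatives. Stokes' theorem gives
$$
\int_S|d\xi|^2=2\int_S\xi^*\omega=\int_{\p S}\omega(\xi,d\xi)=0,
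$$
because along each side $\xi$ and its tangential derivative lie in the same Lagrangian subspace. Hence $\xi$ is constant, and so $\xi=0$.
\end{proof}

\begin{lemma}\label{lem: continuation}
Let $H\le H'$ be admissible Hamiltonians which coincide near every chord of $H$. For a chord $c$ of $H$, the coefficient of $c$ in the image of $c$ under the continuation map is $1$.
\end{lemma}

\begin{proof}
Use a monotone homotopy through convex combinations of $H$ and $H'$. The energy $\int|\p_su|^2$ of a solution from $c$ to $c$ is at most the difference of the actions of $c$ for $H$ and $H'$, which is zero. Thus $u(s,t)=c(t)$ is the only solution. In the trivialization given by the linearized flow along $c$, its linearized operator is as in Lemma \ref{lem: linear} and has index zero. So it is regular for every choice of almost complex structures.
\end{proof}

Call a Floer complex \emph{sparse} if the degrees of any two of its generators differ by at least $2$. Its differential then vanishes, and its homology has rank at most one in each degree.

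\begin{lemma}\label{lem: triangle}
Suppose that the three complexes underlying \eqref{eq: product} are sparse. Let $p\in\Lambda_0\cap\Lambda_1\cap\Lambda_2$ have degrees $d_1$, $d_2$ and $d_1+d_2$ for the pairs $(\Lambda_1,\Lambda_0)$, $(\Lambda_2,\Lambda_1)$ and $(\Lambda_2,\Lambda_0)$, respectively. Then the product $\HF^{\tau_1}_{d_1}\otimes\HF^{\tau_2}_{d_2}\to\HF^{\tau_1+\tau_2}_{d_1+d_2}$ is nonzero.
\end{lemma}

\begin{proof}
A small Hamiltonian isotopy with compact support away from $p$ moves $\Lambda_2$ off the finitely many other points of $\Lambda_0\cap\Lambda_1$. It does not change the number or the degrees of the generators. So we may assume that $p$ is the only triple point. For a generic almost complex structure all nonconstant triangles are regular. The constant triangle at $p$ has index zero, so it is regular by Lemma \ref{lem: linear}.

Let $u$ be any triangle with all three corners at $p$. Each side of $u$ is a loop in an exact Lagrangian, so $\int u^*\omega=\int_{\p S}u^*\lambda=0$ and $u$ is constant. Hence the coefficient of $p$ in $p\cdot p$ is $1$. The lemma follows because the differentials vanish.
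\end{proof}

\section{Real Lagrangians in $A_k$-type Milnor fibers}\label{sec: real}

From now on $n\ge3$. Rotating $z_0$ by a $(k+1)$-th root of unity is an exact symplectomorphism of $V_k$, and these rotations permute the $L_j$ transitively. It therefore suffices to treat $L_0$.

\subsection{The Liouville domain}
We use the usual model with conical end; compare \cite{KwvK16} and \cite[Section 3.4]{BaKw21}. On $\C^{n+1}$ write $z=(z_0,z')$ and put
$$
f=z_0^{k+1}+z_1^2+\cdots+z_n^2,\qquad
\lambda=\frac i4\sum_{j=0}^n(z_j\,d\bar z_j-\bar z_j\,dz_j),\qquad
r=\frac{|z_0|^2}{2(k+1)}+\frac{|z'|^2}{4}.
$$
The Hamiltonian flow of $r$ is
$$
R^\theta(z_0,z')=(e^{i\theta/(k+1)}z_0,\ e^{i\theta/2}z').
$$
We have $f\circ R^\theta=e^{i\theta}f$ and $\lambda(X_r)=r$. Hence the cone $f^{-1}(0)\setminus\{0\}$ is the symplectization of its hypersurface $\{r=1\}$, with radial coordinate $r$ and Reeb flow $R^\theta$.

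Choose a smooth function $\zeta:\R\to[0,1]$ which equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$. For a small $\epsilon>0$ let
$$
\W=\{f=\epsilon\,\zeta(r)\},\qquad W=\W\cap\{r\le1\},\qquad L=\W\cap(\R_{>0}\times i\R^n).
$$
Then $L$ is a component of the fixed point set of $z\mapsto(\bar z_0,-\bar z')$, and $\lambda|_L=0$.

The pair $(\W,L)$ is a deformation of $(V_k,L_0)$. Indeed, multiplying the coordinates by positive constants identifies $V_k$ with $\{f=\epsilon\}$, and only changes the positive weights of the summands of $\lambda$. Next consider $\{f=\epsilon(1-t+t\zeta(r))\}\cap\{r\le1\}$ for $0\le t\le1$. These are complex hypersurfaces where $r\le1/4$, and they are $C^\infty$-close to the cone where $1/4\le r\le1$. So they form a family of Liouville domains, and the whole deformation respects the involution. In particular $c_1(W)=0$. Both $W$ and $\p W$ are simply connected, since $n\ge3$ \cite{Mi68}.

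Where $r\le1/4$, the Lagrangian $L$ is the graph $z_0=(\epsilon+|z'|^2)^{1/(k+1)}$ over a ball in $i\R^n$. Elsewhere it is close or equal to the real part of the cone, on which $r$ has no critical points. Thus $r|_L$ has exactly one critical point, a nondegenerate minimum. It follows that $L\cong\R^n$, so $L$ can be graded, and that $\LL=L\cap\{r=1\}$ is a sphere $S^{n-1}$.

\subsection{Reeb chords}
Put $T_0=2\pi(k+1)$.

\begin{lemma}\label{lem: reeb}
If $\theta\in T_0\Z$, then $R^\theta(\LL)=\LL$. Otherwise $R^\theta(\LL)\cap\LL=\emptyset$. The isotopy $R^\theta$, $0\le\theta\le T_0$, returns the end $L\cap\{r\ge1\}$ to itself with its grading raised by $I$.
\end{lemma}

\begin{proof}
Since $z_0>0$ on $\LL$, a point of $\LL$ can return only when $\theta\in T_0\Z$. The map $R^{T_0}(z_0,z')=(z_0,(-1)^{k+1}z')$ preserves $\LL$.

The end of $\W$ is simply connected, so all complex volume forms on it are homotopic. We may therefore compute phases there with the form $\Omega$ defined by $df\wedge\Omega=dz_0\wedge\cdots\wedge dz_n$. As $f$ is real on $\R\times i\R^n$, the form $\Omega$ takes values in $i^n\R$ on $TL$. So the grading of $L$ is constant on its end. Finally
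$$
(R^\theta)^*\Omega=\exp\Big(i\theta\Big(\frac1{k+1}+\frac n2-1\Big)\Big)\,\Omega=e^{i\pi I\theta/T_0}\,\Omega ,
$$
so the phase increases by $I$ as $\theta$ runs from $0$ to $T_0$.
\end{proof}

\subsection{Computing the group structure}
Let $\phi_r^\delta$ be the Hamiltonian flow of $r|_{\W}$. For small $\delta>0$, the Lagrangian $\phi_r^\delta(L\cap W)$ lies in the graph of $dQ$ for a function $Q$ such that $Q/\delta$ is $C^2$-close to $r|_L$. By (G2), there is $0<\delta_0<T_0$ such that for $0<\delta<\delta_0$ this Lagrangian meets $L$ in a single transverse point, of degree $0$.

\begin{definition}\label{def: radial}
A Hamiltonian $H=h(r)$ on $\W$ is \emph{radial of slope} $\tau\notin T_0\Z$ if
\begin{enumerate}
\item $h$ is convex, and $h''>0$ wherever $h'\in T_0\Z$;
\item $h'=\delta$ on $[0,1]$ for some $0<\delta<\delta_0$, and $h'=\tau$ for large $r$.
\end{enumerate}
Let $N=\lfloor\tau/T_0\rfloor$. For $1\le\nu\le N$ there is a unique $r_\nu>1$ with $h'(r_\nu)=\nu T_0$. We call $C_\nu=L\cap\{r=r_\nu\}$, $1\le \nu\le N$, the \emph{spheres of $H$}.
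\end{definition}

The map $\phi_H$ preserves $r$, and on the end it equals $R^{h'(r)}$. By Lemma \ref{lem: reeb}, the intersection $\phi_H(L)\cap L$ consists of one transverse point of degree $0$ and the spheres of $H$. We call a function \emph{perfect} on a sphere if its restriction is Morse with exactly two critical points.

\begin{lemma}\label{lem: generators}
Let $H$ be radial, and let $G$ be a compactly supported function on $\W$ which is perfect on every sphere of $H$. For all small $\eta>0$, the Lagrangian $\phi_G^\eta\phi_H(L)$ is transverse to $L$. The intersection consists of one point of degree $0$ and, for each $1\le\nu\le N$, of
\begin{itemize}
\item one point of degree $\nu I$, which tends to the minimum of $G|_{C_\nu}$ as $\eta\to0$;
\item one point of degree $\nu I-n+1$, which tends to the maximum of $G|_{C_\nu}$.
\end{itemize}
In particular the Floer complex is sparse. If $dG$ vanishes at one of these minima or maxima, then the corresponding intersection point equals it.
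\end{lemma}

\begin{proof}
For small $\eta$ all intersection points lie near $\phi_H(L)\cap L$, and the transverse point persists. So we may work near one sphere $C_\nu$.

By the Legendrian neighborhood theorem \cite{Ge08}, the contact form near $\LL$ is $d\theta-w\,dv$, where $(\theta,v,w)\in\R\times T^*\LL$. On the symplectization we get $\omega=dr\wedge d\theta+dv\wedge d(rw)$. This is a cotangent chart of the end of $L$ in which $r$ is a base coordinate. Put $q(r)=h(r)-\nu T_0r$. On the end we have $\phi_H^t=\phi_q^t\circ R^{t\nu T_0}$. By Lemma \ref{lem: reeb}, near $C_\nu$ the Lagrangian $\phi_H(L)$ is therefore the graph of $dq$, with its grading raised by $\nu I$.

Consequently $\phi^\eta_G\phi_H(L)$ is, near $C_\nu$, the graph of $dQ_\eta$ for a smooth family of functions
$$
Q_\eta=q+\eta\,G_0+O(\eta^2).
$$
Here $G_0$ is the restriction of $G$ to the graph of $dq$, so that $G_0=G$ on $C_\nu$. Since $q'(r_\nu)=0$ and $q''(r_\nu)>0$, the implicit function theorem solves $\p_rQ_\eta=0$ uniquely for $r=r_\nu+O(\eta)$. Substituting this solution leaves the function $q(r_\nu)+\eta\,G|_{C_\nu}+O(\eta^2)$ on $\LL$, where the error is measured in $C^2$. It has exactly two critical points, which are nondegenerate of index $0$ and $n-1$. These are the critical points of $Q_\eta$, with the same indices, because $\p_r^2Q_\eta>0$. The degrees now follow from (G1) and (G2).

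The gaps between consecutive degrees are $n-1\ge2$ and $I-n+1=(n-2)k+1\ge2$, so the complex is sparse. Finally, a point of $C_\nu$ at which $dG$ vanishes is fixed by $\phi_G^\eta$, so it is an intersection point for every $\eta$.
\end{proof}

The map $\phi_G^\eta\phi_H$ is the time-one map of the Hamiltonian
$$
\widetilde H_t=\eta G+H\circ\phi_G^{-\eta t},
$$
which is admissible of slope $\tau$. So Lemma \ref{lem: generators} computes $\HF_*^\tau$.

\begin{proposition}\label{prop: group}
The maps $\HF_*^\tau\to\HW_*(L)$ are injective, and
$$
\HW_d(L)=\begin{cases}\Z_2 & \text{if $d=0$, or $d\in\{\nu I-n+1,\ \nu I\}$ for some $\nu\ge1$;}\\ 0&\text{otherwise.}\end{cases}
$$
\end{proposition}

\begin{proof}
Let $\tau<\tau'$ be positive and not in $T_0\Z$. Choose radial Hamiltonians $H\le H'$ with these slopes which coincide on a set $U=\{r<r_*\}$ containing $\phi_H(L)\cap L$. Choose $G$ to be perfect on the spheres of $H'$, which include those of $H$, and perturb both Hamiltonians with the same small $\eta$. Then $\widetilde H\le\widetilde H'$. Moreover $\widetilde H_t=\widetilde H'_t$ on $\phi_G^{\eta t}(U)$, and at time $t$ every chord of $\widetilde H$ lies in this open set. Since the complexes are sparse, Lemma \ref{lem: continuation} shows that the continuation map sends each generator to itself. Both claims follow from Lemma \ref{lem: generators} by passing to the limit.
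\end{proof}

\section{Computing the product}\label{sec: ring}

For $\nu\ge1$, let $x_\nu$ and $y_\nu$ be the nonzero elements of $\HW_*(L)$ of degrees $\nu I-n+1$ and $\nu I$, respectively.

\begin{proposition}\label{prop: products}
For all $a,b\ge1$ we have $y_a\cdot y_b=y_{a+b}$ and $x_a\cdot y_b=y_a\cdot x_b=x_{a+b}$.
\end{proposition}

\begin{proof}
Choose a radial Hamiltonian $H=h(r)$ with
$$
(a+b)\,\delta<\delta_0,\qquad T_0<\tau<T_0+\frac{T_0}{a+b},\qquad h''>0\ \text{ wherever }\ \delta<h'<\tau,
$$
and write $\phi=\phi_H$. For each $c\in\{a,b,a+b\}$ the Hamiltonian $cH$ is radial with $N=c$, and its $c$-th sphere is
$$
C=L\cap\{h'(r)=T_0\}.
$$
This sphere does not depend on $c$. It is preserved by $\phi$, which acts on it as $R^{T_0}$.

Consider the spheres of $aH$, the spheres of $(a+b)H$, and the images under $\phi^a$ of the spheres of $bH$. Each has the form $R^\theta(L\cap\{r=\mathrm{const}\})$, so any two are equal or disjoint by Lemma \ref{lem: reeb}. Hence there is a compactly supported function $F$ which is perfect on all of them. Let $p$ be the minimum of $F|_C$. Taking $F$ constant in the normal directions near $C$, we arrange that $dF(p)=0$. The flow $\psi^\eta$ of $F$ then fixes $p$.

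Let $\eta_1,\eta_2$ be small real numbers such that $\eta_1$, $\eta_2$ and $\eta_1+\eta_2$ are nonzero. In \eqref{eq: triple} take
$$
\Phi_1=\psi^{\eta_1}\phi^a,\qquad
\Phi_2=(\phi^{-a}\psi^{\eta_2}\phi^{a})\,\phi^b,\qquad\text{so that}\qquad
\Phi_1\Phi_2=\psi^{\eta_1+\eta_2}\phi^{a+b}.
$$
The last identity holds in the universal cover of the Hamiltonian group, so it respects the gradings. Since $\phi(C)=C\subset L$ and $\psi^\eta(p)=p$, the point $p$ lies on all three Lagrangians $\Lambda_i$.

Lemma \ref{lem: generators} applies to each of the three pairs. For $(\Lambda_1,\Lambda_0)$ and $(\Lambda_2,\Lambda_0)$ we use $aH$ and $(a+b)H$, with $G=\pm F$ according to the sign of $\eta_1$ and of $\eta_1+\eta_2$. For $(\Lambda_2,\Lambda_1)\cong(\Phi_2(L),L)$ we use $bH$, with $G=\pm F\circ\phi^a$ according to the sign of $\eta_2$. In this last case $p$ corresponds to $\Phi_1^{-1}(p)=\phi^{-a}(p)$, which is the minimum of $F\circ\phi^a$ on $C$. Thus the three complexes are sparse. In each of them our point is the minimum of $G|_C$ if the sign is positive, and the maximum if it is negative. For small $\eta>0$ we obtain the following degrees of $p$.
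$$
\begin{array}{c|ccc}
(\eta_1,\eta_2) & (\Lambda_1,\Lambda_0) & (\Lambda_2,\Lambda_1) & (\Lambda_2,\Lambda_0)\\ \hline
(\eta,\eta) & aI & bI & (a+b)I\\
(-2\eta,\eta) & aI-n+1 & bI & (a+b)I-n+1\\
(\eta,-2\eta) & aI & bI-n+1 & (a+b)I-n+1
\end{array}
$$
In every row the third degree is the sum of the first two. By Lemma \ref{lem: triangle} the product of the corresponding classes is nonzero in $\HF_*^{(a+b)\tau}$, and by Proposition \ref{prop: group} it remains nonzero in $\HW_*(L)$. As $\HW_*(L)$ has rank at most one in each degree, the three rows give the three identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $x=x_1$ and $y=y_1$. The unit is the nonzero element of degree $0$. Proposition \ref{prop: products} gives
$$
y^\nu=y_\nu,\qquad xy^{\nu-1}=x_\nu,\qquad xy=yx
$$
for all $\nu\ge1$. By Proposition \ref{prop: group}, the monomials $y^m$ and $xy^m$ with $m\ge0$ therefore form a basis of $\HW_*(L)$. Since $k\ge2$ and $n\ge3$, we have $I\ge3n-4>2n-2$. So the degree $2I-2n+2$ of $x^2$ lies strictly between $|y_1|=I$ and $|x_2|=2I-n+1$, where $\HW_*(L)$ vanishes. Hence $x^2=0$, and $\HW_*(L_j)\cong\HW_*(L)\cong\Z_2[x,y]/(x^2)$.
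\end{proof}

\begin{remark}
The hypothesis $k\ge2$ enters only in the proof that $x^2=0$. For $k=1$ the Lagrangian is a fiber of $T^*S^n$, its ring is $\Z_2[x]$ by \cite{AbSc10}, and Proposition \ref{prop: products} holds with $y=x^2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AbSc10} A.~Abbondandolo and M.~Schwarz, \emph{Floer homology of cotangent bundles and the loop product}, Geom. Topol. \textbf{14} (2010), 1569--1722.

\bibitem{AbSe10} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality}, Geom. Topol. \textbf{14} (2010), 627--718.

\bibitem{AbSm16} M.~Abouzaid and I.~Smith, \emph{The symplectic arc algebra is formal}, Duke Math. J. \textbf{165} (2016), 985--1060.

\bibitem{BaJeKi22} H.~Bae, W.~Jeong and J.~Kim, \emph{Cluster categories from Fukaya categories}, arXiv:2209.09442.

\bibitem{BaKaKi26} H.~Bae, J.~Kang and S.~Kim, \emph{Rabinowitz Floer homology for Legendrian submanifolds in prequantization bundles}, arXiv:2606.31674.

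\bibitem{BaKw21} H.~Bae and M.~Kwon, \emph{A computation of the ring structure in wrapped Floer homology}, Math. Z. \textbf{299} (2021), 1155--1196; arXiv:1904.06894.

\bibitem{GaPaSh20} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Covariantly functorial wrapped Floer theory on Liouville sectors}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{131} (2020), 73--200.

\bibitem{GaPo20} S.~Ganatra and D.~Pomerleano, \emph{Symplectic cohomology rings of affine varieties in the topological limit}, Geom. Funct. Anal. \textbf{30} (2020), 334--456.

\bibitem{Ge08} H.~Geiges, \emph{An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem{GoHi09} M.~Goresky and N.~Hingston, \emph{Loop products and closed geodesics}, Duke Math. J. \textbf{150} (2009), 117--209.

\bibitem{He16} S.~Hermes, \emph{Minimal model of Ginzburg algebras}, arXiv:1406.5747.

\bibitem{KaLe24} D.~Karabas and S.~Lee, \emph{The wrapped Fukaya category of plumbings}, arXiv:2405.10783.

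\bibitem{KiKwLe18} J.~Kim, M.~Kwon and J.~Lee, \emph{Volume growth in the component of fibered twists}, Commun. Contemp. Math. \textbf{20} (2018).

\bibitem{KwvK16} M.~Kwon and O.~van Koert, \emph{Brieskorn manifolds in contact topology}, Bull. Lond. Math. Soc. \textbf{48} (2016), 173--241.

\bibitem{LeUe21} Y.~Lekili and K.~Ueda, \emph{Homological mirror symmetry for Milnor fibers of simple singularities}, Algebr. Geom. \textbf{8} (2021).

\bibitem{Mi68} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Stud. 61, Princeton University Press, 1968.

\bibitem{Po99} M.~Po\'zniak, \emph{Floer homology, Novikov rings and clean intersections}, Northern California Symplectic Geometry Seminar, Amer. Math. Soc. Transl. Ser. 2, vol. 196, 1999, 119--181.

\bibitem{Ri13} A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013), 391--489.

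\bibitem{Se00} P.~Seidel, \emph{Graded Lagrangian submanifolds}, Bull. Soc. Math. France \textbf{128} (2000), 103--149.

\bibitem{Se08} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{Sm15} I.~Smith, \emph{Quiver algebras as Fukaya categories}, Geom. Topol. \textbf{19} (2015), 2557--2617.

\bibitem{Ue19} P.~Uebele, \emph{Periodic Reeb flows and products in symplectic homology}, J. Symplectic Geom. \textbf{17} (2019).

\end{thebibliography}

\end{document}
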